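\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\gfr}{\mathfrak g}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\Afr}{\mathfrak A}
\newcommand{\Bfr}{\mathfrak B}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
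\newcommand{\Alt}{\mathsf A}
\newcommand{\Sy}{\mathsf S}

\begin{document}

\title[The image of a general homomorphism]{On the image of a general homomorphism of $\pi_1(\PP^1-\cR)$ into a classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the image of a very general irreducible homomorphism of $\pi_1(\PP^1-\cR)$ into a special linear, symplectic or spin group, for arbitrary prescribed conjugacy classes at the punctures. Each irreducible summand of the natural representation splits, on a Galois covering of genus at most one, into pieces which have full classical monodromy, or come from a Belyi polynomial, or have rank bounded by an absolute constant. This applies in particular to all orthogonally and symplectically rigid local systems. We deduce numerical conditions under which the stable polytope of parahoric torsors describes exactly the homomorphisms with \emph{dense} image in the compact group.
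\end{abstract}
\maketitle
\small
\tableofcontents
\normalsize

\section{Introduction}

Let $G$ be an almost simple complex group of the form $\SL_n$, $\mathrm{Sp}_n$ or $\mathrm{Spin}_n$. Write $K_G$ for a maximal compact subgroup and $V$ for the natural representation, of dimension $n$. Let $\cR\subset\PP^1$ consist of $s$ points, with standard loops $\gamma_1,\dots,\gamma_s$, and fix conjugacy classes $C_1,\dots,C_s$ of $G$. A \emph{solution} is a homomorphism $\rho:\pi_1(\PP^1-\cR)\to G$ with $\rho(\gamma_i)\in C_i$. It is \emph{irreducible} if its image lies in no proper parabolic subgroup. The irreducible solutions form a smooth variety, and \emph{very general} means outside countably many nowhere dense subvarieties.

The Deligne--Simpson problem asks when irreducible solutions exist. For $\mathrm{GL}_n$ its solution was completed in \cite{cbh,shu}. For $K_G$, by Balaji--Seshadri \cite{bs}, they exist exactly when the point $\boldsymbol\theta$ of the product of Weyl alcoves given by the $C_i$ lies in the stable polytope $\Delta^s$. Balaji--Pandey \cite{bp}, following Teleman--Woodward \cite{tw}, describe $\Delta^s$ by Gromov--Witten numbers. Irreducibility is only a first approximation to the image, which may still be finite. In this paper we ask what the image is.

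The question is oldest for \emph{rigid} solutions, those with $\sum\dim C_i=2\dim G$, where it goes back to Schwarz's list. Beukers--Heckman \cite{bh} answered it for hypergeometric systems. Katz \cite{katz} constructed all rigid local systems for $\mathrm{GL}_n$, but his construction does not keep track of the monodromy group. Belkale \cite{belkale} restricts those with finite monodromy, and cases of small rank are treated in \cite{dr,dr2,rrv}. For Fuchsian groups, Larsen--Lubotzky \cite{ll} obtain dense representations from well-chosen classes. Here the classes are arbitrary.

Call a local system \emph{classical} if the identity component of its projective monodromy group (always Zariski closed) is $\PGL$, $\mathrm{PSO}$ or $\mathrm{PSp}$ of the fibre. A \emph{twist} is a tensor product with a system of rank one. Let $f=z^a(1-z)^b$, up to M\"obius transformations. The \emph{Belyi systems} are the hypergeometric systems $P_{a,b}=f_*\CC/\CC$ and $f_*L$, where $L$ has rank one on $\PP^1-\{0,1,\infty\}$. A system on $\PP^1$ is \emph{Euclidean} if its non-scalar local monodromies have projective orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

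\begin{thm}\label{mt}
There is an absolute constant $c$ with the following property. Let $\rho$ be an irreducible solution which is very general or rigid, and let $W$ be an irreducible summand of the local system $V$. Then there is a Galois covering $\pi:Y\to\PP^1$, with $Y$ of genus $0$ or $1$, such that $\pi^*W$ is a direct sum of local systems each of which is
\begin{enumerate}
\item[(a)] classical, or
\item[(b)] a twist of a pull-back of a Belyi system, or
\item[(c)] of rank at most $c$.
\end{enumerate}
If $W$ is primitive of rank $>c$, then it is Euclidean, or a twist of some $P_{a,b}$, or a product $A\otimes B$ with $A$ classical and $\rk B\le c$.
\end{thm}

Let $\mu_i$ be the largest dimension of an eigenspace of $C_i$ on $V$.

\begin{thm}\label{mt2}
There is an absolute constant $c$ such that a very general irreducible solution is Zariski dense in $G$ under either of the following conditions:
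\begin{enumerate}
\item[(i)] $\sum\mu_i<(s-2)n$ and $\sum\dim C_i-2\dim G>cn$;
\item[(ii)] $\sum\mu_i\le(s-2)n-c$.
\end{enumerate}
\end{thm}

\begin{Cor}\label{compact}
Suppose that the $C_i$ meet $K_G$ and satisfy (i) or (ii). There is a solution with dense image in $K_G$ if and only if $\boldsymbol\theta\in\Delta^s$. In that case almost every irreducible solution in $K_G$ has dense image.
\end{Cor}

\subsubsection{Some remarks on the statements and the method}
Coverings of both genera occur in unbounded rank. The direct image under $z\mapsto z^k$ of a symplectic hypergeometric system is rigid, symplectic and imprimitive. For genus one, let $T$, $Z$, $J$ be the shift, the multiplication by a faithful character, and the reflection, acting on functions on $\ZZ/n$. Then $(J,TJ,TZJ,ZJ)$ is a rigid Euclidean tuple generating a finite irreducible group.

We do not compute $c$, so Theorem \ref{mt} gives no information in small rank. Nor do we decide the existence of solutions in the complex group. The proof uses the classification of finite simple groups.

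Comparing deformation spaces for $G$ and its subgroups is the method of \cite{ll}. Playing character ratios against Scott's inequality \cite{scott} is modelled on Guralnick--Thompson \cite{gt}, and testing small representations of symmetric groups on Guralnick--Shareshian \cite{gs}. The idea that a fibre square of small genus forces almost Galois ramification is taken from Neftin--Zieve \cite{nz}, who credit Do--Zieve.

\subsection{Layout}
In \S\ref{setup} we express Euler characteristics as integrals of characters. In \S\ref{main} we deduce the structure theorem from three propositions, which are proved in \S\ref{averaging}, \S\ref{primitive} and \S\ref{coverings}. The results above follow in \S\ref{deformation}.

\section{Local systems and their averaging measures}\label{setup}

\subsubsection{Euler characteristics}
Curves are smooth, projective and connected. A local system on a curve $X$ means a semisimple one on the complement of a non-empty finite set. Projective local systems then lift to linear ones. Write $g_x$ for the local monodromy at $x$, and put
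\[
D(W)=\sum_x\codim W^{g_x}-\chi(X)\rk W,\qquad \delta(W)=D(W)/\rk W.
\]
The number $D$ is additive and is unchanged by direct image under finite coverings. Moreover
\begin{equation}\label{scott}
h(W):=\dim H^1(X,j_*W)=D(W)+2\dim W^{\pi_1}\ge0 .
\end{equation}

\subsubsection{The measure $\nu$}
Let $g=g_sg_u$ be an element of a reductive group $M$, possibly disconnected. Choose a homomorphism $\SL_2\to Z_M(g_s)$ attached to $g_u$ by the Jacobson--Morozov theorem. Let $H$ be the maximal compact subgroup of the Zariski closure of $\langle g_s\rangle$. Let $\nu_g$ be the image of the probability measure
\[
\mathrm{Haar}_H\otimes(1+\cos t)\,dt/2\pi\quad\text{under}\quad (y,t)\mapsto y\cdot\mathrm{diag}(e^{it},e^{-it}).
\]
The number of summands of an $\SL_2$-module is the sum of the multiplicities of the weights $0$ and $1$. Therefore $\dim W^g=\int\tr_W\,d\nu_g$ for every $M$-module $W$.

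The construction commutes with homomorphisms. If a homomorphism sends $g$ to an element of finite order $k$, then $\nu_g$ maps to the uniform measure on its powers, and the restriction of $\nu_g$ to the kernel is $\nu_{g^k}/k$.

On $X$ put $\nu=\nu_X=\sum_x\nu_{g_x}$. Let $X'\to X$ be a covering, and let $M_j$ be the stabilizers of the points $j$ of a fibre. A class function $F$ on one $M_j$ gives conjugate functions $F_j$ on all of them, and the preceding remark yields
\begin{equation}\label{transfer}
\int F\,d\nu_{X'}=\sum_j\int_{M_j}F_j\,d\nu_X .
\end{equation}

Characters will only be evaluated on elements of compact subgroups. Put $\varphi_W=\tr_W/\rk W$, so that $\delta(W)=\int(1-\varphi_W)\,d\nu-\chi(X)$. For a projective system $A$ of rank $a$ put
\[
\psi_A=|\varphi_A|^2,\qquad q_A(g)=\int\psi_A\,d\nu_g,\qquad
\Delta(A)=\delta(\End A)=\sum_x\bigl(1-q_A(g_x)\bigr)-\chi(X),
\]
and $\Delta^+=|\Delta|+1$. We use the following facts constantly.
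\begin{itemize}
\item If $A$ is irreducible, then $\Delta(A)\ge-2/a^2$ by \eqref{scott}.
\item If $g$ is not scalar on $A$, then $q_A(g)\le1-1/a$.
\item $\int(1-\psi_A)\,d\nu+|\chi(X)|\le4\Delta^+(A)$.
\item $\tau(A,B):=\int\psi_A(1-\psi_B)\,d\nu=\Delta(A\otimes B)-\Delta(A)\ge0$.
\end{itemize}
The number $1-\psi_A(y)$ is the variance of the eigenvalues of a unitary lift of $y$. Expanding $z^j$ about their mean gives
\begin{equation}\label{taylor}
|\varphi_A(y^j)-\varphi_A(y)^j|\le j^2\bigl(1-\psi_A(y)\bigr).
\end{equation}

\subsubsection{Sequences}
We argue with sequences of local systems, and suppress the index. \emph{We pass to subsequences without further notice.} Thus every integer parameter is constant or tends to infinity. The symbols $O$ and $o$ refer to the sequence, and conclusions are asserted along a subsequence.

\subsubsection{Elementary systems}
A homomorphism of the fundamental group is \emph{elementary} if the orders $k_x\le\infty$ of its local monodromies satisfy $\sum(1-1/k_x)\le\chi(X)$. It is \emph{Euclidean} if equality holds and all $k_x$ are finite. For local systems these words refer to the projective monodromy.

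An elementary homomorphism factors through a spherical or flat orbifold group, so its image has an abelian subgroup of index at most $60$. Outside the Euclidean case that subgroup can be taken cyclic. Hence an irreducible elementary system of large rank is Euclidean.

\begin{lem}\label{signature}
If $\Delta(A)\le o(1)$ and $q_A(g_x)\le1/k_x+o(1)$ uniformly in $x$, with $k_x\in\{1,2,\dots,\infty\}$, then $\sum(1-1/k_x)\le\chi(X)$.
\end{lem}
\begin{proof}
At most four $k_x$ exceed $1$, so the inequality holds up to $o(1)$. When it fails, it fails by at least $1/42$.
\end{proof}

\subsubsection{Inert systems}
Let $(\Afr,*)$ be either $\End V$ with the adjoint of a non-degenerate symmetric or alternating form, or $\End V\times(\End V)^{op}$ with the exchange involution. Its automorphism group is $\mathrm{PO}(V)$, $\mathrm{PSp}(V)$ or $\PGL(V)\rtimes\ZZ/2$. The Lie algebra $\gfr$ of this group consists of the traceless skew elements.

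Consider a homomorphism from the fundamental group of a punctured curve $X_0$ to $\Aut(\Afr,*)$. Let $\Gamma$ be the closure of its image, and put $\mfr=\mathrm{Lie}\,\Gamma$ and $M=\Gamma\cap\PGL(V)$. The subgroup $M$ defines a covering $X\to X_0$ of degree at most $2$, and $V$ is a projective local system on $X$.

\begin{defi}
We call $V$, with these data, \emph{inert} if it is irreducible on $X$ and $h(\gfr/\mfr)=0$ on $X_0$. A subalgebra of $\Afr$ is \emph{stable} if it is preserved by $\Gamma$ and $*$. We call $V$ \emph{$*$-primitive} if every stable commutative semisimple subalgebra is central.
\end{defi}

If $V$ is inert, every subquotient $W$ of $\gfr/\mfr$ has $D(W)=0$. In the exchange case a subalgebra $\Bfr\subset\End V$ is called stable if $\Bfr\times\Bfr^{op}$ is. Inertness passes to two kinds of constituents.

\emph{Tensor factors.} Let $V=A\otimes B$ with $\End A$ and $\End B$ stable. Then $\mfr\subset\gfr_A\oplus\gfr_B\subset\gfr$, so $\gfr_A/\mfr_A$ is a subquotient of $\gfr/\mfr$. Hence $A$ and $B$ are inert. They are $*$-primitive if $V$ is.

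\emph{Blocks.} Let $\Gamma=M$. A stable commutative semisimple subalgebra of $\End V$ gives a decomposition $V=\bigoplus_{j=1}^dV_j$. Thus $V=f_*U$ with $\deg f=d$ and $\rk U=m=n/d$. In the presence of a form, $*$ induces an involution $j\mapsto j^*$. If it is trivial, then $U$ carries a form. Otherwise the stabilizer of $\{j,j^*\}$ acts on $\End V_j\times\End V_{j^*}$, an algebra with exchange involution. This is why we allow $\Gamma\ne M$.

Since $\mfr$ is block diagonal, the same subquotient argument shows that $U$ is inert. If the subalgebra is maximal, then $U$ is $*$-primitive, because a stable subalgebra for one block or pair can be transported to all the others.

Let $u_j(y)$ be the normalized trace of $y$ on $V_j$ if $y$ fixes $V_j$, and $0$ otherwise. The mean of the $u_j$ is $\varphi_V$, whence
\begin{equation}\label{variance}
\sum_j\int|u_j-\varphi_V|^2\,d\nu=d\,\Delta(V)-\Delta(U).
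\end{equation}

\section{Main Theorem}\label{main}

We first state the three results which the later sections supply.

\begin{prop}\label{small}
Let $V$ be inert of rank $n\to\infty$. Then $\Delta(V)=O(1/n)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $V=A\otimes B$ is a stable decomposition with both ranks at least $2$;
\item[(b)] $\Gamma=M$ and $V$ has a stable decomposition into $d\ge2$ blocks;
\item[(c)] $\dim\mfr=O(n)$, and $q_V$ is bounded away from $1$ on $M-\{1\}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prim}
Let $U$ be inert and $*$-primitive, of rank tending to infinity. Then $U=A\otimes B$, where either
\begin{enumerate}
\item[(a)] $A$ has rank one and $B$ is Euclidean, or
\item[(b)] $A$ is classical, or is projectively the pull-back of some $P_{a,b}$ from $X_0\cong\PP^1$, and $B$ is elementary of bounded rank with local orders at most $6$.
\end{enumerate}
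In both cases the integral of $\psi_U\,d\nu$ over the elements which are non-scalar on $B$ is $o(1)$.
\end{prop}

\begin{prop}\label{cover}
Let $f:X\to\PP^1$ have degree $d\to\infty$ and bounded genus, and put $Q=f_*\CC$. Suppose that $D(Q\otimes Q)\le(\kappa+o(1))d$ for a constant $\kappa$. Then there are boundedly many branch points $x_i$. Each is either \emph{polar}, with a bounded number $c_i$ of cycles, or has all its cycles of one bounded length $k_i$ apart from boundedly many \emph{exceptional} cycles of bounded length. With $k_i=\infty$ at the polar points,
\begin{equation}\label{rh}
\sum_i(1-1/k_i)=2,\qquad \chi(X)=\sum_{\rm polar}c_i+\sum_{\rm exc}(1-a/k).
\end{equation}
Here $a$ is the length of an exceptional cycle and $k$ is the corresponding $k_i$. Moreover:
\begin{enumerate}
\item[(a)] If there is no polar point, then $D(Q\otimes Q)=d\sum_{\rm exc}2(a-\gcd(a,k))/k+O(1)$.
\item[(b)] If there are two polar points and $\kappa=0$, then up to M\"obius transformations $f=w^r$ with $\deg w$ bounded, or $f=z^a(1-z)^b$ with $\gcd(a,b)=o(d)$.
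\item[(c)] Suppose there is one polar point. Place it at $\infty$, and place the two points with $k_i=2$ at $\pm2$. Assume that $\kappa\le1/2$, or that $\kappa\le1$ and there is no odd cycle over $\pm2$. Then either $f$ factors through $z+z^{-1}$, or its pull-back along $z+z^{-1}$ is $w^r$ with $\deg w$ bounded.
\end{enumerate}
\end{prop}

\begin{thm}\label{structure}
The conclusions of Theorem \ref{mt} hold for every inert system $V$ on $\PP^1$ with $\Gamma=M$.
\end{thm}

\begin{proof}
It suffices to prove them along a subsequence of any sequence with $n\to\infty$, with ``bounded'' in place of ``at most $c$''. After a twist the form, if there is one, is preserved by the monodromy. Write $V=f_*U$ using a maximal stable commutative semisimple subalgebra, and let $X$ now denote the curve carrying $U$.

\smallskip
\emph{Case 1: $m\to\infty$.} Write $U=A\otimes B$ by Proposition \ref{prim}, and $V_j=A_j\otimes B_j$ accordingly. If $d=\rk B=1$ there is nothing to prove. Otherwise $\Delta(V)\le O(1/n)$, by Proposition \ref{small} or because $V$ is Euclidean. So \eqref{variance} is $o(1)$.

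Let $K$ be the kernel of the action of the monodromy group on $\bigoplus_j\End B_j$, and let $y\notin K$. If $y$ moves a block $V_j$, then $\psi_V(y)=|u_j-\varphi_V|^2$. If not, $y$ is non-scalar on some $B_j$, and $\psi_V(y)\le2|u_j-\varphi_V|^2+2|u_j|^2$. By \eqref{variance}, \eqref{transfer} and the last assertion of Proposition \ref{prim},
\[
\int_{y\notin K}\psi_V\,d\nu=o(1).
\]
Hence $q_V(g_x)\le1/k_x+o(1)$, where $k_x$ is the finite order of $g_x$ modulo $K$. By Lemma \ref{signature}, the action on $\bigoplus\End B_j$ is elementary.

If it is not Euclidean, $K$ defines a Galois covering $Y$ of genus $0$. If it is Euclidean, it factors through a plane crystallographic group with translation lattice $\Lambda$. For $r$ sufficiently divisible, $r\Lambda$ fixes all blocks and acts on each $B_j$ by commuting semisimple matrices, and we take $Y=\CC/r\Lambda$. In both cases $V$ splits on $Y$ into twists of the $A_j$, as required.

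This also gives the assertion on primitive systems, once we check that $B$ has rank one when $d=1$ and $A=P_{a,b}$. There $q_A(g_x)\to1$ at all but two points, while $\tau(A,B)=o(1)$. So $B$ has at most two non-scalar local monodromies, and it is irreducible.

\smallskip
\emph{Case 2: $m$ is bounded.} Merge each pair of blocks $V_j,V_{j^*}$, so that $U$ carries a form if $V$ does. Proposition \ref{small} gives $D(\End V)=O(d)$, and \eqref{variance} gives $\Delta(U)=O(1)$. So $X$ has bounded genus and $U$ has boundedly many non-scalar local monodromies.

The system $\End V$ is the direct image of $\Hom(U,U)$ from the normalization of $X\times_{\PP^1}X$. Thus
\[
D(\End V)=m^2D(Q\otimes Q)+\Pi,
\]
where $\Pi\ge0$ is the sum of the local codimensions on that curve.

Let $z,z'\in X$ lie in one fibre, with ramification indices $a,a'$, and put $l=\mathrm{lcm}(a,a')$. Call them \emph{compatible} if $g_z^{l/a}$ and $g_{z'}^{l/a'}$ are the same scalar. Each incompatible ordered pair, including $z=z'$, contributes at least $\gcd(a,a')$ to $\Pi$.

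Proposition \ref{cover} applies to $f$. We have $\Pi=O(d)$, since $D(Q\otimes Q)\ge-2d$ by \eqref{scott}. It follows that $V$ has boundedly many non-scalar local monodromies. It also follows that over a non-polar point $x_i$ all but $O(1)$ cycles carry the same scalar $\eta_i$. Here we include unbranched points, with $k_i=1$.

Suppose there is a form, of sign $\epsilon$. Self-duality forces $\eta_i=\pm1$, and
\[
D(\End V)=2D(\gfr)+\epsilon\Bigl(\sum_i(n-t_i)-2n\Bigr),\qquad t_i=\int\tr_V(y^2)\,d\nu_{g_i}(y).
\]
Any one cycle contributes at most $2m$ to $|t_i|$. A $k$-cycle with scalar $\eta$ contributes $m$ times the number of $k$-th roots of $\eta$ in $\{\pm1\}$. Also $D(\gfr)=D(\mfr)=O(1)$, because $\mfr\subset f_*\End U$. Using \eqref{rh} we get
\begin{equation}\label{budget}
m^2D(Q\otimes Q)+\Pi=\gamma md+O(1),\qquad \gamma=-\epsilon\sum_{k_i\text{ even}}\eta_i/k_i .
\end{equation}
Without a form the same holds with $\gamma=0$. So we may take $\kappa=\max(\gamma/m,0)$.

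\emph{No polar point.} We claim that every exceptional length $a$ divides its $k$. The Galois closure of $f$ then has genus at most one, and we are done. The table gives the largest value of $\gamma$, and the least value of $2(a-\gcd(a,k))/k$ for $a\nmid k$.
\[
\begin{array}{c|cccc}
&(2,2,2,2)&(3,3,3)&(2,4,4)&(2,3,6)\\ \hline
\text{largest }\gamma&2&0&1&2/3\\
\text{least value}&2&2/3&1&2/3
\end{array}
\]
Suppose that some $a\nmid k$. By Proposition \ref{cover}(a) and \eqref{budget}, there is exactly one such cycle and it attains the least value. Further $m=1$, $\Pi=O(1)$, and $\gamma$ is maximal and positive. So the form is symmetric, $U$ takes values in $\pm1$, and $\eta_i=-1$ whenever $k_i$ is even. An odd cycle over such a point would be incompatible with almost all the others, so there is none.

This excludes $(2,4,4)$, where the least value requires $(a,k)=(3,4)$. For $(2,2,2,2)$ the only exceptional cycle has $(a,k)=(4,2)$ or $(2,1)$, and \eqref{rh} gives $\chi(X)=-1$. For $(2,3,6)$ one exceptional cycle has $1-a/k=1/3$ and the others have $1-a/k=2/3$, so $3\chi(X)$ is odd. Both are absurd.

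\emph{Two polar points.} Here $\gamma=0$. If $f=w^r$, then $V$ splits into pieces of bounded rank on a cyclic covering of genus $0$.

Otherwise $f=z^a(1-z)^b$ and $D(Q\otimes Q)=-2-2\gcd(a,b)$, so $\Pi=o(d)$. All pairs in non-polar fibres are then compatible. After twisting $V$, the system $U$ is unramified outside $0,1,\infty$. Two of these points have ramification index at least $d/2$, and the pairs $(z,z)$ show that $U$ is scalar there. So $U$ has rank one and $V$ is a Belyi system.

\emph{One polar point.} If $m\ge2$ or $\gamma\le0$, then $\kappa\le1/2$. Otherwise $m=\gamma=1$, and each odd cycle over $\pm2$ contributes $d+O(1)$ to $\Pi$. So either there is no such cycle, or we may take $\kappa=0$. Thus Proposition \ref{cover}(c) applies.

In its second alternative, $V$ splits into pieces of bounded rank on the dihedral covering $z^r+z^{-r}$. In the first, $V=(z+z^{-1})_*V'$, where $V'$ is inert and falls under the case of two polar points, $0$ and $\infty$. Then either $V$ splits into pieces of bounded rank on a dihedral covering, or it splits into two twists of Belyi systems on the double covering.
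\end{proof}

\section{Estimates by averaging}\label{averaging}

\begin{proof}[Proof of Proposition \ref{small}]
Let $\Bfr$ be one of $\CC$, $\End A$, $\End B$, $\bigoplus\End V_j$, $\End V$. Let $\Bfr^\pm$ be the symmetric and skew parts of the corresponding subalgebra of $\Afr$, as local systems on $X_0$. If there is no form and $\Gamma=M$, then $D(\Bfr)=D(\Bfr^-)$. In the other cases $D(\Bfr)=D(\Bfr^+)+D(\Bfr^-)$, and we claim that
\begin{equation}\label{pm}
D(\Bfr^+)-D(\Bfr^-)=O\bigl(n\Delta^+(V)\bigr).
\end{equation}

The difference of the two characters is the trace $t(y)$ of $b\mapsto y(b^*)$. If $\Gamma\ne M$, then $t$ vanishes on $M$ and is $O(n)$ elsewhere, and $X\to X_0$ has $O(|\chi(X)|+1)$ branch points. This gives \eqref{pm}.

If there is a form, it suffices to show that $t(y)-t(1)=O(n(1-\psi_V(y)))$. For $\End V$ we have $t(y)=\pm n\varphi_V(y^2)$, with $y$ lifted to an isometry, and \eqref{taylor} applies. The same argument works for $\End A$ and $\End B$, since $\psi_V=\psi_A\psi_B$. For $\bigoplus\End V_j$, the block $V_j$ contributes $O(m(1-|u_j|^2))$, and $\sum_j(1-|u_j|^2)\le d(1-\psi_V)$. This proves \eqref{pm}.

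In case (a), $D(\gfr/(\gfr_A\oplus\gfr_B))=0$. With $a,b$ the two ranks, \eqref{pm} gives
\[
n^2\Delta(V)=a^2\Delta(A)+b^2\Delta(B)+O(n\Delta^+(V)).
\]
Here $\Delta(A),\Delta(B)\le\Delta(V)$ and $a^2+b^2\le n^2/2$.

In case (b) we get likewise $n^2\Delta(V)=m^2\Delta(U)+O(n\Delta^+(V))$, and $m^2\Delta(U)\le n^2\Delta(V)/d$ by \eqref{variance}.

In case (c) there are $O(\Delta^+(V))$ non-trivial local monodromies. So $D(\gfr)=D(\mfr)=O(n\Delta^+(V))$, and hence $n^2\Delta(V)=O(n\Delta^+(V))$. The assertion follows in each case.
\end{proof}

\subsubsection{Absorbing a tensor factor}
The next lemma is the main tool. If tensoring with $B$ hardly changes $\Delta$, then the local spectra are almost invariant under the ratios of the eigenvalues of $B$.

\begin{lem}\label{key}
Let $A,B$ be projective systems on $X$, with $b=\rk B$. If $\Delta(A)\le o(1)$ and $\tau(A,B)=o(1/b)$, then $B$ is elementary.
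\end{lem}
\begin{proof}
Let $g=g_x$, where $x$ may vary along the sequence, and let $k$ be its order in $\PGL(B)$. By Lemma \ref{signature} it suffices to show that $q_A(g)\le1/k+o(1)$.

The ratios of eigenvalues on $B$ are characters $\eta$ of the compact abelian group which defines $\nu_g$. The variance $1-\psi_B$ is at least $|1-\eta|^2/2b$. Hence, uniformly in $\eta$,
\[
\int\psi_A|1-\eta|^2\,d\nu_g=o(1).
\]
Suppose $k$ is constant and finite. On each of the $k-1$ non-trivial cosets of the kernel, some $\eta$ is a constant $k$-th root of unity other than $1$. These cosets contribute $o(1)$ to $q_A(g)$, and the kernel has mass $1/k$.

Otherwise some $\eta$ has order which is infinite or tends to infinity. If the unipotent part acts non-trivially on $B$, take $\eta=e^{2it}$. The set $|1-\eta|<\varepsilon$ then has mass $O(\varepsilon)+o(1)$, so $q_A(g)\to0$.
\end{proof}

\subsubsection{Test representations}
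Let $E$ have dimension $e$. A \emph{tensor module of degree $2j$} for $\PGL(E)$, $\mathrm{PO}(E)$ or $\mathrm{PSp}(E)$ is an irreducible summand of $(E\otimes E^*)^{\otimes j}$ which does not occur for smaller $j$.

\begin{lem}\label{tensor}
Let $E$ be an irreducible projective system of rank $e\to\infty$ with values in one of these groups. Let $W\ne0$ be a sum of tensor modules of fixed degree $2j\ge4$. If $\delta(W)=O(e^{-2})$, then $E$ is elementary.
\end{lem}
\begin{proof}
The character of a tensor module is a polynomial in the functions $\tr_E(y^{\pm r})$ whose coefficients do not depend on $e$, for large $e$ \cite{koike,kt}. Its monomials are invariant under scalars and have even weight at most $2j$, and $|\tr_E|^{2j}$ occurs.

Divide each monomial by its value at $1$. Then $\varphi_W$ is an affine combination of the normalized monomials. The one with $2j$ factors is $\psi^j$, where $\psi=\psi_E$. Those with $2j-1$ factors have coefficients $O(1/e)$ and contain $2j-2\ge2$ factors $\varphi_E$ or $\bar\varphi_E$. By \eqref{taylor} they equal $\psi^j+O(\psi(1-\psi))$. The others have coefficients $O(e^{-2})$ and equal $1+O(1-\psi)$. Thus
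\[
\varphi_W=\psi^j+O\bigl(\psi(1-\psi)/e\bigr)+O\bigl((1-\psi)/e^2\bigr).
\]
Since $\psi-\psi^j\ge\psi(1-\psi)$, integration gives
\[
\delta(W)\ge\Delta(E)+(1-o(1))\,\tau(E,E)-O(\Delta^+(E)/e^2).
\]
As $\Delta(E)\ge-2/e^2$, both $\Delta(E)$ and $\tau(E,E)$ are $O(e^{-2})$. Apply Lemma \ref{key}.
\end{proof}

\begin{lem}\label{cube}
Let $Q=P\oplus\CC$ be the permutation system of a covering of $X$ with group $\Alt_l$ or $\Sy_l$. Then $D(\wedge^3P)\ne0$ for large $l$.
\end{lem}
\begin{proof}
With $f_r(y)=\tr_Q(y^r)$ we have
\[
6\tr_{\wedge^3P}=f_1^3-3f_1f_2-3f_1^2+2f_3+3f_2+6f_1-6,\qquad 0\le f_1\le f_r\le l .
\]
Put $\varphi=\varphi_Q$. The two quadratic terms have negative coefficients and, after normalization, are at least $\varphi^3$. So $\varphi_{\wedge^3P}\le\varphi^3+O((1-\varphi)/l^2)$, and
\[
\delta(\wedge^3P)\ge\Delta(Q)+\tfrac12\tau(Q,Q)-O(\Delta^+(Q)/l^2).
\]
We have $\Delta(Q)\ge-4/l^2$. If the left side vanished, Lemma \ref{key} would make $Q$ elementary, which it is not.
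\end{proof}

\begin{lem}\label{ascend}
Let $W\ne0$ satisfy $D(W)=0$ on $X$. Let $X'\to X$ be the covering defined by a normal subgroup of index $r\le4$, outside which $|\varphi_W|\le\varepsilon=o(1)$. Then $\delta(W|_{X'})=O(\varepsilon)$.
\end{lem}
\begin{proof}
Each branch point contributes at least $(1-\varepsilon)/2$ to $\int(1-\varphi_W)\,d\nu=\chi(X)$, so there are at most four. The difference $\delta(W|_{X'})-r\delta(W)$ is $r$ times the integral of $\varphi_W$ outside the subgroup.
\end{proof}

\subsubsection{Groups with a gap}
A \emph{length} on $M$ is a class function $\ell:M\to[0,1]$ which factors through a finite quotient and satisfies $\ell(1)=0$, $\ell(yy')\le\ell(y)+\ell(y')$, and $\ell(y^j)\le\ell(y)$ for all $j\in\ZZ$.

\begin{lem}\label{gap}
Let $V$ have projective monodromy group $M$ and $\Delta(V)\le o(1)$. Suppose that $q_V$ is bounded away from $1$ on $M-\{1\}$, and that $M$ has a length such that
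\begin{enumerate}
\item[(i)] for each $\varepsilon>0$, $\psi_V\to0$ uniformly on the set $\ell\ge\varepsilon$;
\item[(ii)] along no subsequence do boundedly many elements of length $o(1)$ generate a subgroup whose closure has bounded index.
\end{enumerate}
Then $V$ is elementary.
\end{lem}
\begin{proof}
The genus of $X$ is at most one, and in genus one all local monodromies are trivial. So let $X=\PP^1$. There are boundedly many non-trivial $g_i$, and we may assume that every $\ell(g_i^j)$ converges. The integers $j$ with limit $0$ form a subgroup $k_i\ZZ$; put $k_i=\infty$ if it is zero.

If $k_i$ is finite, all powers of $g_i^{k_i}$ have length $o(1)$, and the other powers of $g_i$ have length bounded below. So $q_V(g_i)=q_V(g_i^{k_i})/k_i+o(1)$. If $k_i=\infty$, then for each $r$ there is an $\varepsilon>0$ such that at most one of any $r$ consecutive powers has length $<\varepsilon$. So $q_V(g_i)\to0$. Hence $\sum(1-1/k_i)\le2$. If equality holds, the gap forces $g_i^{k_i}=1$ for all finite $k_i$, and we are done.

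If the inequality is strict, the normal closure of the $\gamma_i^{k_i}$, for $k_i$ finite, is a fixed subgroup of finite index in the fundamental group. It is generated by finitely many fixed products of conjugates of the $\gamma_i^{\pm k_i}$. This contradicts (ii).
\end{proof}

\section{Primitive systems}\label{primitive}

Call an inert system \emph{basic} if some minimal non-trivial closed normal subgroup $N$ of $\Gamma$, contained in $M$, is irreducible on $V$. Such an $N$ is either elementary abelian or a power $S^t$ of a simple group, finite or adjoint, whose factors $\Gamma$ permutes transitively.

\begin{prop}\label{basic}
A basic system of rank $n\to\infty$ is classical, Euclidean, or projectively the pull-back of some $P_{a,b}$ from $X_0\cong\PP^1$.
\end{prop}

\begin{proof}
If $N=S^t$, then $V=A_1\otimes\dots\otimes A_t$ under $N$, with factors of one dimension $e$. Moreover $M$ embeds in $\Aut(N)$ and $\mfr=\mathrm{Lie}\,N$. Such a $V$ is not elementary. Whenever we use Lemma \ref{gap}, its hypothesis on $\Delta(V)$ comes from Proposition \ref{small}(c). By the classification of finite simple groups, the following cases are exhaustive.

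\smallskip
\emph{1. $N$ is an elementary abelian $p$-group.} Lifts of the elements of $N$ form a basis of $\End V$, and $N$ is its own centralizer in $\PGL(V)$. Thus $\psi_V(y)\le|C_N(y)|/|N|$, and $\psi_V$ vanishes on $N-\{1\}$. In particular $\psi_V\le1/p$ on $M-\{1\}$.

If $p\to\infty$, use the length equal to $1$ on $M-\{1\}$. If $p$ is bounded, use
\begin{equation}\label{length}
\ell(y)=\log[N:C_N(y)]/\log|N| .
\end{equation}
Condition (i) of Lemma \ref{gap} is clear. A subgroup violating (ii) centralizes a non-trivial element of $N$. By minimality its core in $\Gamma$ centralizes $N$, so $\Gamma/N$ is bounded. Then so is its irreducible module $N$, a contradiction. Hence $V$ is elementary, and therefore Euclidean.

\smallskip
\emph{2. $e$ is bounded and $t\to\infty$.} Let $\ell(y)$ be the proportion of factors moved by $y$. If $y$ has $r$ cycles on the factors, its trace has modulus at most $e^r$, so $\psi_V(y)\le2^{-t\ell(y)}$. This gives (i), and $q_V(y)\le5/8$ if $\ell(y)>0$. Any other $y\ne1$ is non-scalar on some $A_j$, so $q_V(y)\le1-1/e$. A subgroup violating (ii) fixes a factor, whereas all orbits of $M$ have size at least $t/2$. Lemma \ref{gap} gives a contradiction.

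\smallskip
\emph{3. $e\to\infty$ and $t\ge2$.} Let $X'$ be the curve defined by the subgroup of $M$ fixing the first two factors.

If there is a form, let $W_1$ be the skew part of $\End A_1$, and $W_2$ the traceless symmetric part of $\End A_2$. The direct image of $W=W_1\otimes W_2$ from $X'$ is a summand of $\gfr/\mfr$, so $D(W)=0$.

If there is no form, put $W_j=\mathfrak{sl}(A_j)$. Then $D(W)=0$ on the curve defined by the stabilizer in $\Gamma$ of the set $\{1,2\}$. Elements which exchange the two factors, or lie outside $M$, have trace $O(e^2)$ on $W$. So $\delta(W)=O(e^{-2})$ on $X'$ by Lemma \ref{ascend}.

In both cases $\varphi_{W_j}=\psi_{A_j}+O((1-\psi_{A_j})/e)$ by \eqref{taylor}. With $\Delta=\Delta(A_1\otimes A_2)$ on $X'$, we obtain
\[
\delta(W)=\Delta+O\bigl((\tau(A_1,A_2)+\tau(A_2,A_1))/e\bigr)+O(\Delta^+/e^2).
\]
Both $\tau$'s are at most $\Delta+2/e^2$. Hence they and $\Delta$ are $O(e^{-2})$. By Lemma \ref{key}, $A_2$ is elementary. This is impossible, since its monodromy group contains $S$.

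\smallskip
\emph{4. $N=S$ is finite of Lie type, of rank $r$.} We use the following results, in which the $c_i$ are positive absolute constants. For $1\ne y\in S$, the ratio $|\varphi_V(y)|$ is at most $1-c_1$ \cite{gluck}, and at most $n^{-c_2\log|y^S|/\log|S|}$ \cite[Theorem A]{lt}. Every non-trivial representation of $S$, and hence every non-trivial class, has size at least $|S|^{c_3/r}$ \cite{ls}. There are at most $|S|^{c_4/r}$ classes \cite{lp}.

The last two facts show that at most $|S|^{c_5\beta}$ elements lie in classes of size at most $|S|^\beta$. For $y\in M$, Schur's lemma gives
\[
\psi_V(y)\le\frac1{|S|}\sum_{x\in S}|\varphi_V(y^{-1}xyx^{-1})| .
\]
The commutators are equidistributed on a subset of $S$ of size $[S:C_S(y)]$. So $\psi_V\le1-c_1/2$ on $M-\{1\}$, and (i) holds for the length \eqref{length}. A subgroup violating (ii) would contain $S$ and centralize a non-trivial element of $S$. Lemma \ref{gap} gives a contradiction.

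\smallskip
\emph{5. $N=S$ is a fixed connected group.} Write $V=V_\lambda$. Some coordinate of $\lambda$ tends to infinity. Let $\omega$ be the sum of the fundamental weights in the orbit of that node under $M$. By Weyl's formula, $\dim V_{\lambda+r\omega}=(1+o(1))n$ for each fixed $r$.

Let $y\in M$ be semisimple of order $k\le\infty$. A lift of $y$ acts by automorphisms on the Cartan product ring $\bigoplus_\mu V_\mu$, which is a domain. The ratios of its eigenvalues on $V_\omega$ generate a group of order $k$. So products of $r$ eigenvectors in $V_\omega$ have at least $\min(k,r+1)$ distinct eigenvalues. Multiplying a largest eigenspace of $V_\lambda$ by these products gives
\[
q_V(y)\le(1+o(1))/\min(k,r+1).
\]
If $y$ is not semisimple, then $q_V(y)\le2q_V(y')$ for $y'$ of infinite order in the torus of the associated $\SL_2$. Thus $q_V(y)\le1/k+o(1)$ uniformly. Proposition \ref{small}(c) and Lemma \ref{signature} give a contradiction.

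\smallskip
\emph{6. $N=S$ is connected of rank tending to infinity.} Let $E$ be the natural module of $\sfr=\mathrm{Lie}\,S$. If $V$ is $E$ or $E^*$, it is classical. Otherwise we claim:
\begin{quote}
$(\dagger)$ Symmetrization $\Sym^3\sfr\to\End V$ is injective on some tensor module of degree $4$ or $6$.
\end{quote}
Write weights in the usual coordinates $\varepsilon_i$. It suffices to find in the image a vector whose weight has $\ell^1$-norm $4$.

Let $\theta$ be the highest root. Let $\theta'$ be $\varepsilon_2-\varepsilon_{\dim E-1}$, $\varepsilon_3+\varepsilon_4$ or $2\varepsilon_2$ in the linear, orthogonal or symplectic case. Let $v$ be a lowest weight vector, of weight $\xi$. Since $V$ is not $E$ or $E^*$, one of $x=e_\theta^2$ and $x=e_\theta e_{\theta'}$ does not kill $v$. Let $\mu$ be its weight.

For $H$ in the Cartan algebra, $xH+Hx$ lies in the image of $\Sym^3\sfr\oplus\sfr$ and sends $v$ to $(2\xi+\mu)(H)\,xv$. This proves $(\dagger)$ unless $\xi=-\mu/2$. In that case $V$ is the adjoint representation or the second fundamental representation of $\mathfrak{sp}$. We then use $x=e_{\varepsilon_1-\varepsilon_2}e_{\varepsilon_3-\varepsilon_4}$ and a vector of weight $\varepsilon_2-\varepsilon_3$.

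Symmetrized cubes of skew elements are skew. So $(\dagger)$ gives a summand $W$ of $\gfr/\mfr$ on which $\Gamma$ acts through its action on $\Sym^3\sfr$. In the orthogonal and symplectic cases $\Gamma$ acts through $\mathrm{PO}(E)$ or $\mathrm{PSp}(E)$. Lemma \ref{tensor} then makes $E$ elementary, a contradiction.

In the linear case we first pass, by Lemma \ref{ascend}, to the subgroup inducing inner automorphisms. For this take $W$ irreducible under $\Gamma$. If it splits under $S$, outer elements have trace zero. If not, it is the top constituent of some $\mathbb S_\lambda E\otimes\mathbb S_\lambda E^*$ with $|\lambda|=j\ge2$. Outer elements exchange the two factors, and the lower constituents have total dimension $O((\dim E)^{2j-2})$. So $|\varphi_W|=O((\dim E)^{-2})$ on outer elements, and Lemma \ref{tensor} applies again.

\smallskip
\emph{7. $N=\Alt_l$ with $l\to\infty$.} Conjugation gives $\Gamma\to\Sy_l$, and so a permutation system $Q=P\oplus\CC$ on $X_0$. Lift each $3$-cycle to the element of order $3$ in $2.\Alt_l$. The map
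\[
\wedge^3Q=\wedge^3P\oplus\wedge^2P\longrightarrow\gfr,\qquad e_i\wedge e_j\wedge e_k\mapsto(ijk)-(ijk)^{-1},
\]
is non-zero and $\Gamma$-equivariant. By Lemma \ref{cube} it kills $\wedge^3P$.

Now $\wedge^3P$ contains the boundary of $e_1\wedge e_2\wedge e_3\wedge e_4$. This maps to the difference of the two class sums of elements of order $3$ in $2.\Alt_4$. Hence every constituent of $V$ under $2.\Alt_4$ has real character.

By the branching rules (see \cite{morris} for spin representations), the partition attached to $V$ does not contain $(2,2)$ in the linear case, or $(3,1)$ in the spin case. So $V$ is a constituent of some $\wedge^kP$ or of the basic spin module. It is therefore the restriction of an irreducible representation of $\mathrm{Spin}(P)$.

On these modules $(ijk)-(ijk)^{-1}$ is a non-zero multiple of the infinitesimal rotation in the plane moved by $(ijk)$. So the image of $\wedge^2P$ is $\sfr=\mathfrak{so}(P)$. If $V\ne P$, then $(\dagger)$ and Lemma \ref{tensor} make $P$ elementary, a contradiction.

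Finally let $V=P$. Then $D(\wedge^2P)=0$, which forces $X_0=\PP^1$, as the monodromy is not abelian. Let $p_1$, $p_2$, $\bar p_2$ be the genera of the coverings attached to points, ordered pairs and unordered pairs. Since $\wedge^2Q=\wedge^2P\oplus P$, we have $p_2-\bar p_2=p_1$. Riemann--Hurwitz gives
\[
(l-1)(p_1-1)\le p_2-1\le2p_1 .
\]
Hence $p_1\le1$, $p_2\le3$ and $D(Q\otimes Q)=O(1)$.

Apply Proposition \ref{cover} with $\kappa=0$. In case (a) all cycle lengths divide the $k_i$, so the covering is elementary. In the other cases, except for $z^a(1-z)^b$, a subgroup of index at most two is intransitive, imprimitive or cyclic. Hence $P=P_{a,b}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prim}]
Let $N\subset M$ be a minimal closed normal subgroup of $\Gamma$. Its lifts span a stable semisimple subalgebra of $\End U$, which is simple by $*$-primitivity. This splits off a basic tensor factor. By induction $U$ is a stable tensor product of basic systems.

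Consider any grouping $U=A\otimes B$ of the factors, with ranks $a,b\ge2$. Proposition \ref{small} gives
\begin{equation}\label{taubound}
\Delta(U)=O(1/ab),\qquad \tau(A,B)\le O(1/ab)+2/a^2 .
\end{equation}
By Lemma \ref{key}, \emph{the factor of smaller rank is elementary}.

Next, \emph{if $B$ is Euclidean and $b\to\infty$, then $U$ is Euclidean}. Let $k_x\le6$ be the local orders of $B$, and let $\int'$ denote integration over the elements non-scalar on $B$. We have
\begin{equation}\label{eucl}
\textstyle\int'\psi_B\,d\nu=-\Delta(B)\le2/b^2 .
\end{equation}
So $\psi_B=O(b^{-2})$ on those elements, and $\int'\psi_A\psi_B\,d\nu=O(\tau(A,B)/b^2)$. Therefore
\[
\sum_x\frac{1-q_A(g_x^{k_x})}{k_x}=\Delta(U)+{\textstyle\int'}\psi_A\psi_B\,d\nu=o(1/a).
\]
Every $g_x^{k_x}$ is thus scalar on $A$, as claimed.

If some grouping has both ranks unbounded, these two statements show that $U$ is Euclidean. Otherwise one basic factor $A$ has unbounded rank, and the product $B$ of the others is elementary of bounded rank. Apply Proposition \ref{basic} to $A$. If $A$ is Euclidean, so is $U$. In all these Euclidean cases the final assertion is \eqref{eucl}, applied to $U$.

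In the remaining cases, a local order of $B$ exceeding $6$ would make its group dihedral. The rotations would then span a stable commutative subalgebra, contradicting $*$-primitivity. So $1-\psi_B$ is bounded below on the elements of the support of $\nu$ which are non-scalar on $B$. The final assertion follows from \eqref{taubound}.
\end{proof}

\section{Coverings with a small fibre square}\label{coverings}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $c_i$ be the number of cycles over $x_i$. Counting orbits on pairs gives
\[
D(Q\otimes Q)+d\chi(X)=\sum_iR_i,\qquad R_i=\sum\bigl(a+a'-2\gcd(a,a')\bigr).
\]
The last sum is over unordered pairs of cycles over $x_i$, of lengths $a,a'$. If $a\ne a'$, the term is at least $(a+a')/3$. Let $e_i$ be the number of cycles not of the most frequent length $k_i$. Every cycle differs in length from at least $e_i$ others, so
\begin{equation}\label{ei}
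R_i\ge de_i/3 .
\end{equation}
Thus $\sum e_i$ is bounded. A branch point with $e_i=0$ has $c_i\le d/2$. Since $\sum(d-c_i)=2d-\chi(X)$, there are boundedly many branch points.

Call $x_i$ polar if $c_i=o(d)$. At the other points $k_i$ is bounded, and $R_i=O(d)$ bounds the exceptional lengths. There
\[
c_i=\frac d{k_i}+\sum_{\rm exc}\Bigl(1-\frac a{k_i}\Bigr),\qquad
R_i=d\sum_{\rm exc}\frac{a+k_i-2\gcd(a,k_i)}{k_i}+O(1).
\]
Riemann--Hurwitz now gives \eqref{rh}, which bounds the polar $c_i$. Part (a) follows at once.

Let $\sigma$ be the sum of $(a+k-2\gcd(a,k))/k$ over all exceptional cycles. Then
\begin{equation}\label{sigma}
\sigma+\frac1d\sum_{\rm polar}R_i\le\chi(X)+\kappa+o(1).
\end{equation}

(b) All finite $k_i$ equal $1$, and $\chi(X)=c_1+c_2-\sigma$. By \eqref{sigma}, $\chi(X)=2$ and $\sigma\le2$. Place the polar points at $0,\infty$. If $\sigma=0$, then $f=z^d$. If $\sigma=1$, then $c_1+c_2=3$ and $f=z^a(1-z)^b$. Unless $\gcd(a,b)=o(d)$, this is a power of a function of bounded degree. If $\sigma=2$, then $c_1+c_2=4$, and $e_1=e_2=0$ by \eqref{ei}. So $f$ is a power of a function of degree $2$ or $3$.

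(c) Let $v$ be the number of odd cycles over $\pm2$, and let $c_1$ be the number of poles. Then $v$ is even, $\sigma$ is an integer, $v\le2\sigma$, and $c_1=\chi(X)-v+\sigma$. Let $X'\to X$ be the double covering obtained from $z+z^{-1}$. It has $v$ branch points.

Suppose $v>0$, so that $\kappa\le1/2$. Then \eqref{sigma} gives $\chi(X)=2$ and $\sigma\le2$. As $c_1\ge1$, we get $v=2$ and $c_1=\sigma$. If $\sigma=2$, the polar lengths $a,a'$ satisfy $d-2\gcd(a,a')\le(1/2+o(1))d$. In either case the polar lengths have a common divisor $r\ge d/5$. The curve $X'$ has genus $0$ and the divisor of $z$ on it is divisible by $r$. So $z=w^r$.

Suppose $v=0$. Then $X'\to X$ is unramified. If it splits, $f$ factors through $z+z^{-1}$. If not, then $\chi(X)\le0$, and \eqref{sigma} forces $\chi(X)=0$ and $\sigma=c_1=1$. So $X'$ has genus one, $d$ is even, and the divisor of $z$ is $d(p-p')$ with $p-p'$ of order $2$. Hence $z=w^{d/2}$.
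\end{proof}

\section{Some deformation theory and the proofs of Theorems \ref{mt} and \ref{mt2}}\label{deformation}

Let $\rho$ be an irreducible solution. The Zariski closure $H$ of its image is reductive and $\gfr^H=0$. Write $\mfr=\mathrm{Lie}\,H$.

\begin{lem}\label{general}
If $\rho$ is rigid or very general, then $h(\gfr/\mfr)=0$.
\end{lem}
\begin{proof}
We have $\sum\dim C_i-2\dim G=h(\gfr)=h(\mfr)+h(\gfr/\mfr)$. This settles the rigid case.

Since $\gfr^H=0$, the product map $\prod C_i\to G$ is submersive at $\rho$. So the variety of solutions is smooth there, of dimension $\dim G+h(\gfr)$. In the same way, the solutions in $H$ with the same $H$-classes as $\rho$ and with dense image in $H$ lie in a variety of dimension $\dim H+h(\mfr)$. Their $G$-conjugates lie in a variety of dimension at most $\dim G+h(\mfr)$. This is nowhere dense if $h(\gfr/\mfr)>0$.

There are countably many conjugacy classes of reductive subgroups $H$. By Richardson's theorem each $C_i$ meets $H$ in finitely many classes. The lemma follows.
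\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
For $\SL_n$ the system $V$ is irreducible. For the other groups it has no invariant isotropic subspace, so it is an orthogonal sum of pairwise non-isomorphic irreducible summands. For each summand $W$, the system $\gfr_W/\mfr_W$ is a subquotient of $\gfr/\mfr$. So $W$ is inert by Lemma \ref{general}, and Theorem \ref{structure} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
Let $\rho$ be very general. For any summand $W$ of $V$, the local invariants of $\Hom(W,V)$ at the $i$-th point have dimension at most $\mu_i\rk W$. Hence
\begin{equation}\label{lower}
D(\Hom(W,V))\ge\Bigl((s-2)n-\sum\mu_i\Bigr)\rk W>0 .
\end{equation}

We first show that $V$ is irreducible. For distinct irreducible summands $W,W'$, the system $\Hom(W,W')$ is a summand of $\gfr/\mfr$. So
\[
0=2\delta(\Hom(W,W'))=\Delta(W)+\Delta(W')+\int|\varphi_W-\varphi_{W'}|^2\,d\nu .
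\]
One of the two, say $W$, has $\Delta(W)\le0$. Then $D(\Hom(W,V))=D(\End W)\le0$, contradicting \eqref{lower}.

We claim that $h(\End V)\le cn$ for an absolute constant $c$, whenever $V$ is inert and $\mfr\ne\gfr$. Take a sequence of such systems.

Suppose $n$ is bounded. The orthogonal complement of $\mfr$ generates an ideal of $\gfr$, and hence all of $\gfr$. So every non-central local monodromy acts non-trivially on $\gfr/\mfr$. As $D(\gfr/\mfr)=0$, there are at most $2\dim G$ of them, and $h(\End V)$ is bounded.

Suppose $n\to\infty$. By Propositions \ref{small} and \ref{prim}, we may assume that $V$ is Euclidean, a twist of $P_{a,b}$, or classical. In the first two cases $\Delta(V)\le0$. In the last, $G=\SL_n$ and $V$ preserves a form up to scalars. Then $\gfr/\mfr$ is the traceless symmetric part of $\End V$, and the estimate \eqref{pm} for that form gives $\Delta(V)=O(1/n)$. This proves the claim.

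If $\rho$ is not dense, we therefore have $h(\gfr)\le h(\End V)\le cn$ and $D(\End V)<cn$. The first inequality contradicts (i). The second contradicts (ii), by \eqref{lower} with $W=V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
By \cite[Theorem 8.1.7, Corollary 8.1.8]{bs}, irreducible solutions in $K_G$ exist exactly when $\boldsymbol\theta\in\Delta^s$. They form a totally real analytic submanifold of maximal dimension in the variety of irreducible solutions. So almost all of them are very general, and hence Zariski dense by Theorem \ref{mt2}. A subgroup of $K_G$ which is Zariski dense in $G$ is dense in $K_G$. Conversely, a solution with dense image is irreducible.
\end{proof}

\end{document}
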